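# Quaternionic Naturalness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a twin-Higgs model on the coset $Sp(4)\times SU(2)/SU(2)\times SU(2)$. It admits an exact twin parity and has custodial symmetry, and its hypercharged twin quarks cancel the leading top contribution to the Higgs potential for any strong dynamics. The global group has 13 generators, against 21 for $SO(7)/G_2$, and we prove that this is the unique minimum. The price is an incomplete cancellation of the gauge loop. We show that cancelling it requires at least 21 generators, and we classify the cosets of simple groups on which it vanishes identically. The new coset has a second decay constant, which can remove the $O(v^2/f^2)$ correction to the $hVV$ coupling and the associated logarithm in the $T$ parameter.

## 1 Introduction

The absence of colored top partners at the LHC raises the question of how little structure is needed to protect the Higgs mass without them. In twin-Higgs models [1,2] the Higgs is a Nambu-Goldstone boson (NGB), and a parity relates the Standard Model (SM) fields to uncolored partners. Composite versions were built on $SO(8)/SO(7)$ [3,4]. Serra, Stelzl, Torre and Weiler [5] reduced this to $SO(7)/G_2$, where the twins carry hypercharge, and presented it as the minimal structure with exact twin parity and custodial symmetry. See [6] for a review.

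In this paper we show that a smaller structure exists, and we find the minimum. The seven-sphere is the set of unit vectors with two quaternionic entries. The group $Sp(4)$ acts on it from the left and $SU(2)$ acts from the right. This 13-dimensional group contains both twin parity and custodial symmetry, and it suffices for the cancellation in the top sector.

We also determine what a larger group buys. Cancelling the gauge contribution to the Higgs mass requires 21 generators, and only $SO(7)/G_2$ attains this bound. For simple groups of any size, the whole gauge potential cancels only on $SO(7)/G_2$ and $SO(8m)/SO(8m-1)$. The version of [5] favored by data has no twin weak bosons, so it does not use this cancellation.

The smaller symmetry has a physical benefit. It allows the sphere to be squashed, and a renormalizable model of the squashing makes the leading $hVV$ deviation as small as desired.

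The closest earlier work is by Batra and Chacko [7]. They considered $Sp(4)\times U(1)/SU(2)\times U(1)$, noted that it is not custodial, and moved to the 20-dimensional group $Sp(4)\times Sp(4)$ with collective symmetry breaking. The models on $SO(6)/SO(5)$ [8] and $SO(5)/SO(4)$ [9] cancel the top loop, but their exchange symmetry cannot be exact. Refs. [10] reduce tuning by reshaping the potential, whereas we change the kinetic term. Our counting of invariants follows [4], and the squashed sphere is a classical object in geometry [11].

Sections 2 and 3 define the model. Section 4 derives the potential and states the results on gauge loops. Section 5 treats the phenomenology, and the appendices contain the group-theoretic proofs.

## 2 Higgs sector

Let $e_1,e_2,e_3$ be the imaginary units of the quaternions $\mathbb H$. We take $\mathcal G=Sp(4)\times SU(2)_{\hat R}$ acting on

$$\Sigma=\begin{pmatrix}a\\ b\end{pmatrix}\in\mathbb H^2,\qquad |a|^2+|b|^2=1,\qquad \Sigma\to U\,\Sigma\,\bar q . \tag{1}$$

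Here $U$ is a unitary quaternionic matrix and $q$ is a unit quaternion. The diagonal matrices $U$ form $SU(2)_L\times SU(2)_{\tilde L}$.

The point $(0,1)^T$ is fixed by $U=\mathrm{diag}(p,q)$. The unbroken group is therefore $\mathcal H=SU(2)_L\times SU(2)_R$, with $T_R=T_{\tilde L}+T_{\hat R}$. It acts as $a\to pa\bar q$ and $b\to qb\bar q$. Thus $a$ is the Higgs, a custodial $(\mathbf 2,\mathbf 2)$, and the imaginary part of $b$ is a $(\mathbf 1,\mathbf 3)$ of twin NGBs $\omega^{\pm,0}$.

Twin parity is

$$\mathcal P=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in Sp(4).$$

It exchanges $a\leftrightarrow b$ and $L\leftrightarrow\tilde L$, and commutes with $SU(2)_{\hat R}$. As in [5], the strong sector also has color, $U(1)_X$ and their twins, which the parity exchanges. We omit these factors when counting generators.

The NGBs fill two irreducible representations, so there are exactly two kinetic terms:

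$$\mathcal L=\frac{f^2}{2}\Big(|D_\mu\Sigma|^2+\delta\,|\Sigma^\dagger D_\mu\Sigma|^2\Big),\qquad r\equiv1+\delta>0 . \tag{2}$$

The Higgs has decay constant $f$ and the triplet has $\sqrt r f$. Both $SO(7)$ and $SO(8)$ would force $\delta=0$. Along the Higgs direction we write

$$\Sigma=(s,c)^T,\qquad s=\sin\theta,\quad c=\cos\theta,\quad x=s^2 ,$$

and $f\theta$ is canonically normalized.

**A renormalizable model for $\delta$.** Take scalars $\phi\in\mathbb H^2$ in the $(\mathbf 4,\mathbf 2)$ and $\Phi_i\in\mathfrak{sp}(4)$ in the $(\mathbf{10},\mathbf 3)$, with canonical kinetic terms and

$$V=\lambda(|\phi|^2-F^2)^2+M^2\sum_i\big|\Phi_i-\phi\, e_i\phi^\dagger/\mu\big|^2 ,\qquad |\Phi|^2=\mathrm{tr}\,\Phi^\dagger\Phi .$$

The global minima are $\phi=F\Sigma$ and $\Phi_i=F^2\Sigma e_i\Sigma^\dagger/\mu$, which form one copy of $\mathcal G/\mathcal H$.

For a variation with $\Sigma^\dagger d\Sigma=0$, one has $\sum_i|d(\Sigma e_i\Sigma^\dagger)|^2=6|d\Sigma|^2$. For $d\Sigma=\Sigma\eta$ with $\eta$ imaginary, the same sum is $\sum_i|[\eta,e_i]|^2=8|\eta|^2$. With $t=F^2/\mu^2$, the tree-level decay constants are

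$$f^2=F^2(1+6t),\qquad rf^2=F^2(1+8t),\qquad\text{so that}\qquad 1-3\delta=\frac{F^2}{f^2}. \tag{3}$$

Hence $\delta\to1/3$ when the $(\mathbf{10},\mathbf 3)$ dominates the breaking. No cancellation between parameters is involved.

**Minimality.** By a *twin pattern* we mean a compact group $\mathcal G$, a closed subgroup $\mathcal H$, and three $\mathfrak{su}(2)$ subalgebras $\mathfrak l,\tilde{\mathfrak l},\mathfrak r$ of $\mathfrak g$, subject to three conditions.

- **(i) Twin parity.** The algebras $\mathfrak l$ and $\tilde{\mathfrak l}$ commute. They are exchanged by an automorphism $\mathcal P$ that maps $\mathcal H$ to a conjugate.
- **(ii) Custodial symmetry.** We have $\mathfrak l\oplus\mathfrak r\subset\mathfrak h$, and $\mathfrak m=\mathfrak h^\perp$ contains a $(\mathbf 2,\mathbf 2)$, the Higgs.
- **(iii) Broken twin weak group.** We have $\tilde{\mathfrak l}\cap\mathfrak h=0$.

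The number of NGBs is not restricted.

**Result 1.** *Every twin pattern has $\dim\mathcal G\ge13$. At the level of Lie algebras, equality holds only for the model (1).*

The proof is in Appendix A.

## 3 Gauge and fermion sectors

### 3.1 Fraternal

We gauge $SU(2)_L\times SU(2)_{\tilde L}\times U(1)_{\hat Y}$, with $\hat Y=T^3_{\hat R}+X+\tilde X$. The elementary fields and their charges are those of [5]. Anomalies therefore cancel in the same way, and each twin has the electric charge of its partner. Twin parity can be imposed exactly.

The covariant derivative is $D\Sigma=\partial\Sigma+\mathrm{diag}(w,\tilde w)\Sigma-\Sigma\hat w$, with

$$w=\tfrac12gW^ie_i,\qquad \tilde w=\tfrac12\tilde g\tilde W^ie_i,\qquad \hat w=\tfrac12\hat g\hat Be_3 .$$

Setting $u=w-\hat w$ and $\tilde u=\tilde w-\hat w$, the mass terms are

$$\frac{f^2}{2}\Big(s^2|u|^2+c^2|\tilde u|^2+\delta\,|s^2u+c^2\tilde u|^2\Big). \tag{4}$$

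Only the photon is massless. As $x\to0$, the $Z'$ has $m_{Z'}^2=(\tilde g^2+\hat g^2)rf^2/4$ and the same fermion couplings as in [5].

We couple $q_L$ and $\tilde q_L$ to operators in the $(\mathbf 4,\mathbf 2)$, with strengths $y_L$ and $\tilde y_L$. The fields $t_R$ and $\tilde t_R$ couple to singlets. Identifying $\mathbb H^2$ with $\mathbb R^8$, the embedding is $Q_L=v_bb_L+v_tt_L$, where

$$v_b=\tfrac1{\sqrt2}(i,1,0,0,0,0,0,0),\qquad v_t=\tfrac1{\sqrt2}(0,0,i,-1,0,0,0,0).$$

The twins have $\tilde v_\psi=\mathcal Pv_\psi$. For any $z=(z_1,z_2)\in\mathbb H^2$,

$$\sum_{\psi=t,b}|z\cdot v_\psi|^2=\tfrac12|z_1|^2,\qquad \sum_{\psi=t,b}|z\cdot\tilde v_\psi|^2=\tfrac12|z_2|^2 . \tag{5}$$

The $(\mathbf 4,\mathbf 2)$ contains one $\mathcal H$ singlet. The Yukawa coupling $y_tf\,\bar t_R\,\Sigma\cdot Q_L$ is therefore unique, and together with its twin it gives

$$m_t=y_tfs/\sqrt2,\qquad m_{\tilde t}=\tilde y_tfc/\sqrt2 .$$

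We use the same representations for the lighter fermions.

### 3.2 Minimal

The $Z'$ bounds of [5] apply to $\sqrt r f$ and disfavor the fraternal version here too. Following that paper, we can break twin parity above the compositeness scale $m_*$ and gauge only $SU(2)_L\times U(1)_Y$. This sets $\tilde w=\hat w$, so $\tilde u=0$ in (4), and

$$m_W^2=m_Z^2\cos^2\theta_W=\tfrac14g^2v^2,\qquad v^2=f^2x(1+\delta x). \tag{6}$$

The $\omega$'s are now physical. We keep the full doublet $\tilde q_L$ at $m_*$, for a reason given below. The twin quarks are vector-like and may have soft masses well below $m_*$.

## 4 Scalar potentials

At second order in an elementary coupling, the potential is an arbitrary $\mathcal H$-invariant quadratic form in the spurion dressed by the Goldstone matrix [4].

Under $\mathcal H$, the $(\mathbf 4,\mathbf 2)$ splits into $(\mathbf 1,\mathbf 1)\oplus(\mathbf 1,\mathbf 3)\oplus(\mathbf 2,\mathbf 2)$. At the point $\Sigma$, the first two pieces are spanned by $\Sigma$ and by the $\Sigma e_i$. The three squared norms add up to a constant, so the most general top potential is

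$$V_{y^2}=y_L^2\sum_\psi\Big[C_1|\Sigma\cdot v_\psi|^2+C_3\sum_i|\Sigma e_i\cdot v_\psi|^2\Big]+\text{twin}.$$

Twin parity of the strong sector makes $C_1$ and $C_3$ common to both terms. Right multiplication by $e_i$ preserves $|a|$ and $|b|$, so (5) gives

$$V_{y^2}=\frac{C_1+3C_3}{2}\Big(y_L^2|a|^2+\tilde y_L^2|b|^2\Big). \tag{7}$$

**For $y_L=\tilde y_L$ this is constant on the whole coset, whatever the strong dynamics.**

Without $\tilde b_L$, the twin coefficient $3C_3$ would become $C_3$ along the Higgs direction, and the cancellation would fail. Unlike in [5], the twin bottom therefore cannot be removed above $m_*$.

For gauge fields, $\mathfrak g=(\mathbf 3,\mathbf 1)\oplus2(\mathbf 1,\mathbf 3)\oplus(\mathbf 2,\mathbf 2)$ has five invariant quadratic forms. Two of them are $\mathcal G$-invariant. Writing a generator as $T=(A,\hat A)\in\mathfrak{sp}(4)\oplus\mathfrak{su}(2)$, the other three give

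$$V_{g^2}=\sum_Tg_T^2\Big[c_1|A\Sigma|^2+c_2|\Sigma^\dagger A\Sigma|^2+c_3\,\hat A\cdot\Sigma^\dagger A\Sigma\Big].$$

**Fraternal.** The $U(1)_{\hat Y}$ does not contribute, and

$$V_{g^2}=3g^2\big[c_1x+c_2x^2\big]+3\tilde g^2\big[c_1(1-x)+c_2(1-x)^2\big]. \tag{8}$$

For $g=\tilde g$ the $c_1$ term cancels and the $c_2$ term survives, as it does for $SU(4)/SU(3)$ [2,4].

This is unavoidable with so few generators. In any twin pattern, gauging $\mathfrak k=\mathfrak l\oplus\tilde{\mathfrak l}$ with equal couplings gives

$$V_B(U)=g^2\sum_{T}B\big(\mathrm{Ad}_U^{-1}T\big).$$

The sum runs over the six generators of $\mathfrak k$, and $B$ is an $\mathcal H$-invariant quadratic form on $\mathfrak g$. A cancellation enforced by symmetry must hold for every $B$.

**Result 2.** *If the Higgs mass term in $V_B$ vanishes for every $B$, then $\dim\mathcal G\ge21$. Equality holds only for $(\mathfrak g,\mathfrak h)=(\mathfrak{so}(7),\mathfrak g_2)$.*

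**Result 3.** *Let $\mathfrak g$ be simple. Then $V_B$ is constant for every $B$ if and only if $(\mathfrak g,\mathfrak h)$ is $(\mathfrak{so}(7),\mathfrak g_2)$ or $(\mathfrak{so}(8m),\mathfrak{so}(8m-1))$, with the ambient space of the sphere made of equally many $(\mathbf 2,\mathbf 1)$'s and $(\mathbf 1,\mathbf 2)$'s of $\mathfrak k$.*

These are proved in Appendices A and B. They concern the twin mechanism. They do not cover collective breaking as in [7], where the weak group is the diagonal of several gauged factors.

**Minimal.** Hypercharge has $A=\mathrm{diag}(0,e_3)$ and $\hat A=e_3$. The twin term in (8) is replaced by

$$g'^2\big[c_1(1-x)+c_2(1-x)^2+c_3\,e_3\cdot\bar be_3b\big]. \tag{9}$$

### 4.1 EWSB and Higgs mass

Along the Higgs direction, (8), (9) and the $O(y_L^4)$ threshold corrections are quadratic polynomials in $x$. Adding the infrared loops of the top and its twin gives

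$$\frac{V}{f^4}=\alpha x+\beta\Big[x^2(\ell-\log x)+(1-x)^2\big(\ell-\log(1-x)\big)\Big],\qquad\beta=\frac{3y_t^4}{64\pi^2}.$$

This is the functional form of [4,5]. The new invariants only shift $\alpha$ and $\ell$. At the minimum,

$$m_h^2=8\beta v^2\,\frac{1-x}{1+\delta x}\,\Big[2\ell-3-\log\big(x(1-x)\big)\Big].$$

For $x\sim0.1$ and $y_t=0.85$, the observed mass requires $\beta\ell\approx0.02$. For small $x$ the irreducible tuning is the usual one, $|\partial\log\alpha/\partial\log x|\approx2x$.

By dimensional analysis, $c_2$ shifts $\beta\ell$ by about $9g^2m_\rho^2/(128\pi^2f^2)$, where $m_\rho$ is the vector resonance mass. This causes little extra tuning for $m_\rho\lesssim3f$. It has the same size as the uncancelled gauge term in the minimal model of [5].

### 4.2 Twin pseudo-NGBs

The $c_3$ term in (9) contributes to the $\omega^\pm$ mass. A soft twin-top mass generates a term $-\mu_\omega f^3\,\mathrm{Re}\,b$ [5]. At small $x$ this gives the whole triplet a squared mass $\mu_\omega f/r$ and adds $\mu_\omega/2f$ to $\alpha$. We treat $m_\omega\gtrsim m_h$ as a parameter.

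Squashing mixes the triplet with the eaten NGBs. Write $a=se^\pi$ and $b=ce^\eta$, with $\pi$ and $\eta$ imaginary. Completing the square in the quadratic part of (2) gives

$$\frac{v^2}{2}\Big|D\pi+\frac{\delta c^2}{1+\delta x}D\eta\Big|^2+\frac{rf^2c^2}{2(1+\delta x)}|D\eta|^2,\qquad D\pi=\partial\pi+u .$$

The second term fixes the normalization of $\omega\propto\eta$. In unitary gauge the first term sets

$$v\pi=-\epsilon\,\omega,\qquad \epsilon=\delta\,sc/\sqrt r . \tag{10}$$

The $\omega$'s thus couple to SM fermions as the SM Goldstone bosons do, multiplied by $-\epsilon$.

## 5 Phenomenology

We consider the minimal version and discuss the effects of $\delta$.

### 5.1 Indirect effects

Relative to the SM, the tree-level Higgs couplings are $\kappa_V=f^{-1}dv/d\theta$ and $\kappa_F=(v/f)\cot\theta$. From (6),

$$\kappa_V^2=\frac{(1-x)(1+2\delta x)^2}{1+\delta x}=1-(1-3\delta)x+O(x^2),\qquad \kappa_F^2=(1-x)(1+\delta x). \tag{11}$$

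On the round sphere both equal $1-x$. In the model (3), the leading $hVV$ deviation is multiplied by $F^2/f^2$. At $\delta=1/3$ it disappears:

$$\kappa_V^2=1-\frac{8x^2}{9}\,\frac{1+x/2}{1+x/3}.$$

This agrees with the known need for doubly charged scalars to raise $\kappa_V$. The $(\mathbf{10},\mathbf 3)$ contains a heavy custodial $(\mathbf 3,\mathbf 3)$ of Georgi–Machacek type [12].

As an illustration, impose $\kappa_V\ge0.98$ and $\kappa_F\ge0.95$ in (11).

| $\delta$ | largest $x$ | $2x$ |
|---|---|---|
| $0$ (as for $SO(7)$ or $SO(8)$) | 0.040 | 8% |
| $1/4$ (that is, $F=f/2$) | 0.12 | 24% |
| $1/3$ | 0.137 | 27% |

The irreducible tuning improves by about a factor of three. The separate gauge tuning, estimated in [5] as $15\%\,(3\,\mathrm{TeV}/m_\rho)^2$, does not improve.

We next compute the oblique logarithms at first order in $x$. Below $m_\omega$ they are the standard ones [13], proportional to $1-\kappa_V^2$.

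Above $m_\omega$, the logarithm in $\hat S$ is proportional to $N=\langle\nabla t_L,\nabla t_Y\rangle$, where $t_L$ and $t_Y$ are the Killing vectors of $T^3_L$ and $Y$ [14]. Killing vectors obey

$$N=\tfrac12\nabla^2\langle t_L,t_Y\rangle+\mathrm{Ric}(t_L,t_Y).$$

Set $f=1$, $t_L=(e_3a,0)$ and $t_Y=(-ae_3,[e_3,b])$. Then (2) gives

$$\langle t_L,t_Y\rangle=-r\,(\bar ae_3a)\cdot e_3+\delta\,(\bar ae_3a)\cdot(\bar be_3b).$$

The first function is a harmonic polynomial of degree two and $\hat R$-spin one, so its Laplace eigenvalue is $-8-8/r$. The second has degree four and spin zero, with eigenvalue $-40$. The Ricci eigenvalue along the bidoublet is $12-6r$ [11], and the triplet directions contribute only at $O(x^2)$. Hence

$$N=\big[4r+4-20\delta-(12-6r)\big]x=2(1-5\delta)x .$$

For $\hat T$, the redefinition $a\to ae^{-\delta\eta}$ removes the cubic Higgs–$\omega$ vertex from (2) and leaves the four-Higgs operators unchanged. The remaining dimension-six operators involving the Higgs contain two Higgs fields and two $\omega$'s. At one loop, closing the $\omega$ line with a $B$ attached gives the $\hat S$ contribution just computed, and nothing for $\hat T$.

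Normalizing to the round case [13], we obtain

$$\Delta\hat T=-\frac{3g'^2x}{32\pi^2}(1-3\delta)\log\frac{m_*}{m_h},$$

$$\Delta\hat S=\frac{g^2x}{96\pi^2}\Big[(1-3\delta)\log\frac{m_*}{m_h}-2\delta\log\frac{m_*}{m_\omega}\Big].$$

As $\delta\to1/3$, the negative logarithm in $\hat T$ vanishes and the one in $\hat S$ changes sign. Threshold corrections and the $Zb\bar b$ vertex depend on the strong dynamics, and we have not performed a global fit.

### 5.2 Direct production

The twin quarks have the same charges as in [5], so they are produced as hypercharged quirks in the same way.

The charged scalar behaves differently. In [5] it is long-lived, which excluded masses below 420 GeV. Here (10) gives

$$\Gamma(\omega^+\to t\bar b)=\frac{3\epsilon^2m_t^2m_\omega}{8\pi v^2}\Big(1-\frac{m_t^2}{m_\omega^2}\Big)^2 .$$

This is about 35 MeV for $\delta=1/4$, $x=0.1$ and $m_\omega=300$ GeV. The decay is prompt, so bounds on charged tracks do not apply. The signal is instead Drell–Yan pair production of $t\bar b$ resonances.

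## 6 Conclusions

Exact twin parity and custodial symmetry require 13 generators, and the quaternionic seven-sphere is the only pattern that attains this number. It cancels the leading top potential for any strong dynamics. Cancelling the gauge contribution as well requires 21 generators, and this is the precise sense in which $SO(7)/G_2$ is minimal.

The smaller model needs a twin bottom below $m_*$ and does not relax the $Z'$ bound on the fraternal version. In return, its second decay constant can remove the leading $hVV$ deviation and the logarithm in $\hat T$. For $\delta>0$ it predicts $\kappa_V>\kappa_F$, together with a charged twin scalar that decays promptly.

## A Proofs of Results 1 and 2

Let $X\neq0$ lie in the Higgs bidoublet. Any simple ideal in which $X$ has a component contains commuting nontrivial images of $\mathfrak l$ and $\mathfrak r$, and a $(\mathbf 2,\mathbf 2)$. Up to dimension 21 the possible ideals are

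$$\mathfrak{sp}(4),\qquad\mathfrak{su}(4),\qquad\mathfrak{so}(7),\qquad\mathfrak{sp}(6).$$

The algebra $\mathfrak g_2$ is absent because the complement of its only $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ is a $(\mathbf 2,\mathbf 4)$.

**Result 1.** If $\dim\mathfrak g\le13$, then $\mathfrak g=\mathfrak{sp}(4)\oplus\mathfrak s'$ with $\dim\mathfrak s'\le3$. The commuting algebras $\mathfrak l$ and $\tilde{\mathfrak l}$ cannot both project nontrivially to $\mathfrak s'$. By twin parity neither does, so they are the two blocks of $\mathfrak{sp}(4)$.

The projection of $\mathfrak r$ to $\mathfrak{sp}(4)$ is then $\tilde{\mathfrak l}$, while (iii) forbids $\mathfrak r=\tilde{\mathfrak l}$. Hence $\mathfrak s'=\mathfrak{su}(2)$ and $\mathfrak r$ is diagonal in $\tilde{\mathfrak l}\oplus\mathfrak s'$.

The complement of $\mathfrak l\oplus\mathfrak r$ is $(\mathbf 2,\mathbf 2)\oplus(\mathbf 1,\mathbf 3)$. Condition (ii) keeps the first summand out of $\mathfrak h$, and (iii) keeps out the second. So $\mathfrak h=\mathfrak l\oplus\mathfrak r$. ∎

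**Result 2.** Assume $\dim\mathfrak g\le21$ and set $U=e^{\theta X}$, $g=1$. We exhibit a form $B$ that gives a Higgs mass in every case except $(\mathfrak{so}(7),\mathfrak g_2)$.

*Case 1: $X$ has a component in an ideal $\mathfrak s=\mathfrak{sp}(4)$ or $\mathfrak{su}(4)$.* The images of $\mathfrak l$ and $\mathfrak r$ are the two diagonal blocks. The centralizer of the first block is the second, plus at most a $\mathfrak u(1)$. The image of $\mathfrak k$ therefore lies in the projection $\mathfrak h_s$ of $\mathfrak h$.

Let $B$ be the squared norm of the component in $\mathfrak s\cap\mathfrak h_s^\perp$, and let $X^\perp$ be that component of $X$. If a discrete element of $\mathcal H$ exchanges two such ideals, add their forms. Then

$$V_B=\text{const}+\theta^2\sum_T|[X^\perp,T]|^2+O(\theta^3).$$

This is a nonzero mass unless $X^\perp=0$. If $X$ lies in a single ideal, $X\perp\mathfrak h$ implies $X^\perp=X$.

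The remaining possibility is that $X$ meets two $\mathfrak{sp}(4)$ ideals and $X^\perp=0$ in both. Then $\mathfrak h$ projects onto each, so it contains a diagonal $\mathfrak{sp}(4)$. By twin parity $\tilde{\mathfrak l}$ projects nontrivially to both ideals. It is thus the graph of a rotation of the second block. The axis of this rotation lies in $\mathfrak h$, contradicting (iii).

*Case 2: $\mathfrak g=\mathfrak{so}(7)$.* Doublets in the adjoint require $\mathbf 7=2\cdot\mathbf 2+3\cdot\mathbf 1$ or $\mathbf 3+2\cdot\mathbf 2$ under $\mathfrak l$. Only the first embedding commutes with a conjugate of itself. So $\mathfrak k=\mathfrak{so}(4)$, and the centralizer of $\mathfrak l$ is $\tilde{\mathfrak l}\oplus\mathfrak{so}(3)$.

Conditions (ii) and (iii) force $\mathfrak r$ to be diagonal in this centralizer. Then

$$\mathfrak g=\mathfrak l\oplus\mathfrak r\oplus(\mathbf 1,\mathbf 3)\oplus(\mathbf 2,\mathbf 2)\oplus(\mathbf 2,\mathbf 4).$$

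The same conditions leave $\mathfrak h=\mathfrak l\oplus\mathfrak r$ or $\mathfrak h=\mathfrak l\oplus\mathfrak r\oplus(\mathbf 2,\mathbf 4)=\mathfrak g_2$.

In the first case let $B$ project on the $(\mathbf 2,\mathbf 4)$. The mass term is $\theta^2\sum_{T\in\tilde{\mathfrak l}}B([X,T])$. If it vanished, the $(\mathbf 2,\mathbf 2)$ would be invariant under $\mathfrak{so}(4)\oplus\mathfrak{so}(3)$. This is impossible, because the twelve off-diagonal generators form an irreducible representation.

*Case 3: $\mathfrak g=\mathfrak{sp}(6)$.* Doublets in the adjoint require $\mathbf 6=\mathbf 2+4\cdot\mathbf 1$, $2\cdot\mathbf 2+2\cdot\mathbf 1$ or $\mathbf 4+2\cdot\mathbf 1$. Again only the first has a commuting conjugate. So $\mathfrak l$ and $\tilde{\mathfrak l}$ are spanned by $ne_in^\dagger$ and $\tilde ne_i\tilde n^\dagger$, for orthogonal unit vectors $n,\tilde n\in\mathbb H^3$.

The $\mathfrak l$-doublets are $yn^\dagger-ny^\dagger$ with $y\perp n$. Those in $\mathfrak h$ define a quaternionic subspace $W$ of vectors $y$. We may take $X=zn^\dagger-nz^\dagger$ with $z\perp W$ and $|z|=1$.

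Let $B$ be the projector $P_{\mathfrak m}$ and define $E(y)=\sum_i|P_{\mathfrak m}(ye_iy^\dagger)|^2$. Separating $\mathfrak l$-triplets, doublets and singlets gives, for $y\perp n$ and $q\in\mathbb H$,

$$E(nq+y)=6|q|^2|y_\perp|^2+E(y),$$

where $y_\perp$ is the part of $y$ orthogonal to $W$. Put $p=z^\dagger\tilde n$. Then

$$U^{-1}n=cn-sz,\qquad U^{-1}\tilde n=\tilde n+(c-1)zp+snp .$$

We have $|\tilde n_\perp|\ge|p|$. The shift $-\theta^2zp/2$ changes each $\tilde ne_i\tilde n^\dagger$ by at most $\theta^2|p|$ in norm, so it changes $E(\tilde n)$ by at most $6\theta^2|p|$. Therefore

$$V_B(\theta)-V_B(0)\ge6\theta^2\big(1-|p|+|p|^4\big)+O(\theta^4).$$

The coefficient is positive for $|p|\le1$.

The cancellation for $\mathfrak g_2$ is shown at the end of Appendix B. ∎

## B Proof of Result 3

Let $P_{\mathfrak s}\in\mathrm{Sym}^2\mathfrak g$ be the orthogonal projector on a subalgebra $\mathfrak s$. For necessity we use only the form $B=P_{\mathfrak h}$. Suppose then that

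$$\varphi(U)=\mathrm{tr}\big(P_{\mathfrak h}\,\mathrm{Ad}_U^{-1}P_{\mathfrak k}\,\mathrm{Ad}_U\big)$$

is constant. Its group average is $6\dim\mathfrak h/\dim\mathfrak g$, while $\varphi(1)\ge3$ because $\mathfrak l\subset\mathfrak h$. Thus

$$\dim\mathfrak h\ge\tfrac12\dim\mathfrak g. \tag{12}$$

Let $Y$ be the representation whose highest weight is twice the highest root. The following decompositions are standard and multiplicity free [15]. In each, $Z$ denotes the remaining irreducible summand, and $V$ is the defining representation.

| $\mathfrak g$ | $\mathrm{Sym}^2\mathfrak g$ |
|---|---|
| exceptional | $1+Y+Z$ |
| $\mathfrak{su}(n)$, $n\ge4$ | $1+\mathrm{adj}+Y+Z$ |
| $\mathfrak{sp}(2n)$, $n\ge2$ | $1+\Lambda^2_0V+Y+Z$ |
| $\mathfrak{so}(n)$, $n\ge7$ | $1+\mathrm{Sym}^2_0V+\Lambda^4V+Y$ |

For $\mathfrak{so}(8)$, $\Lambda^4V$ splits into two inequivalent summands. By orthogonality of matrix elements, **$P_{\mathfrak h}$ and $P_{\mathfrak k}$ cannot both have a component in the same nontrivial summand.** Also, $P_{\mathfrak h}$ is not a multiple of the identity.

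We will use the list of compact algebras acting transitively on spheres [16]. It consists of $\mathfrak{so}(N)$, $\mathfrak u(N)$, $\mathfrak{su}(N)$, $\mathfrak{sp}(2N)$ possibly extended by $\mathfrak u(1)$ or $\mathfrak{su}(2)$, and $\mathfrak g_2$, $\mathfrak{spin}(7)$, $\mathfrak{spin}(9)$ on $S^6$, $S^7$, $S^{15}$. Several pairs met below also occur in the theory of shared nilpotent orbits [17], which we do not need.

**Lemma 1.** *$P_{\mathfrak k}$ has a $Y$ component, unless $\mathfrak g=\mathfrak{sp}(2n)$ and $\mathfrak l$ acts on a single quaternionic line.*

*Proof.* A quadratic form without a $Y$ component vanishes on all conjugates of the highest root vector. On each long-root $\mathfrak{su}(2)$ it is therefore a multiple of the inner product.

Choose a Cartan subalgebra containing $T_L^3$ and $T^3_{\tilde L}$. Suppose a long root has weight other than $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$ under this pair. Its root vectors are then orthogonal to $\mathfrak k$ and its coroot is not, a contradiction. So every long root that is nonzero on $T_L^3$ vanishes on $T^3_{\tilde L}$.

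The span of these roots is invariant under reflections in all long roots. If the long roots form an irreducible system, this span is everything and $T^3_{\tilde L}=0$. Hence the long roots form a reducible system, and $\mathfrak g=\mathfrak{sp}(2n)$.

The long roots are now twice the weights of $V$, so $V$ contains only doublets and singlets. Suppose it contains two $\mathfrak l$-doublets. On the long-root vector built from a vector $(z_1,z_2)$ in their sum, the form is proportional to $(z_1^T\varepsilon z_2)^2$, which does not vanish identically. So there is only one. ∎

**Lemma 2.** *$P_{\mathfrak k}$ does not lie in $1+Y$.*

*Proof.* Normalize long roots to squared length 2. If the Casimir of the adjoint is $C$, that of $Y$ is $2C+4$. The Casimir operator sends $P_{\mathfrak k}$ to $2CP_{\mathfrak k}-2C_{\mathfrak k}$, where $C_{\mathfrak k}$ is the Casimir of $\mathfrak k$ acting on $\mathfrak g$. So $P_{\mathfrak k}\in1+Y$ would give

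$$C_{\mathfrak k}=\text{const}-2P_{\mathfrak k}.$$

On spins $(j,\tilde\jmath)$ we have $C_{\mathfrak k}=(2/I)[j(j+1)+\tilde\jmath(\tilde\jmath+1)]$, where the integer $I$ is the common Dynkin index of $\mathfrak l$ and $\tilde{\mathfrak l}$. Comparing $\mathfrak k^\perp$ with $\mathfrak k$ gives

$$j(j+1)+\tilde\jmath(\tilde\jmath+1)=2+I\qquad\text{on }\mathfrak k^\perp .$$

The Higgs has $j=1/2$, for which the left side is never an integer. ∎

**Exceptional algebras.** By the lemmas, $P_{\mathfrak k}$ has both a $Y$ and a $Z$ component. No summand is left for $P_{\mathfrak h}$, so there is no solution.

**Unitary algebras.** For a subalgebra with orthonormal Hermitian basis $t_a$, put $K=\sum_at_a\otimes t_a$. Its projector lacks $Y$ exactly when $K=M\otimes1+1\otimes M$ on $\mathrm{Sym}^2V$ for some invariant $M$. It lacks $Z$ exactly when such a relation holds on $\Lambda^2V$. In either case split $V$ into irreducible summands $V_i$ on which $M=m_i$.

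By Lemma 1, $P_{\mathfrak h}$ lacks $Y$. Acting on products of highest weight vectors gives $(\lambda_i,\lambda_j)=m_i+m_j$ for all $i,j$. So all highest weights equal a single $\lambda$. If there were two summands, $K$ would be traceless and equal to $|\lambda|^2$ on $V_1\otimes V_2$, forcing $\mathfrak h=0$.

Thus $V$ is irreducible, and $\sum_a(z^\dagger t_az)^2=|\lambda|^2$ for every unit $z$. This maximal value is attained only on the orbit of the highest weight line. So $\mathfrak h\oplus\mathfrak u(1)$ is transitive on the sphere, $n$ is even and $\mathfrak h=\mathfrak{sp}(n)$.

This subalgebra has no invariant in the adjoint. Hence $P_{\mathfrak h}$ has a $Z$ component and $P_{\mathfrak k}$ has none.

Now $\mathfrak k$ acts reducibly on $V$, since otherwise $-1\in SU(2)_L$ would be a scalar and $\mathfrak g$ would contain no doublets. Tracing its $K$ over $V_i\otimes V_j$ gives $m_i+m_j=0$ for $i\ne j$. Tracing over $\Lambda^2V_i$ gives $m_i<0$ for each nontrivial $V_i$.

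So $V$ is one nontrivial summand plus one singlet. A doublet in $\mathfrak g$ requires that summand to have $j=1/2$, and hence even dimension. Then $n$ is odd, a contradiction.

**Symplectic algebras.** For a subalgebra $\mathfrak s$ with orthonormal basis $t_a$ and a unit $z\in\mathbb H^n$, define

$$E_{\mathfrak s}(z)=\sum_a|z^\dagger t_az|^2=\mathrm{tr}(P_{\mathfrak s}P_z),$$

where $P_z$ projects on the $\mathfrak{su}(2)$ of the line $z$. The projector $P_z$ lacks $Y$. So if $P_{\mathfrak s}$ lacks $Z$, then $E_{\mathfrak s}$ is a Hermitian form in $z$.

Suppose $\mathfrak s$ preserves a splitting $V_1\oplus V_2$. Take $z=cz_1+sz_2q$ with unit $z_i\in V_i$, and average over unit quaternions $q$. The definition gives $c^4E_{\mathfrak s}(z_1)+s^4E_{\mathfrak s}(z_2)$. A Hermitian form would give $c^2E_{\mathfrak s}(z_1)+s^2E_{\mathfrak s}(z_2)$. These agree for all $z_i$ only if $\mathfrak s=0$. So every nonzero reducible subalgebra has a $Z$ component.

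As before, $\mathfrak k$ is reducible. Therefore $P_{\mathfrak h}$ lacks $Z$ and $\mathfrak h$ is irreducible. By Schur's lemma, $E_{\mathfrak h}$ is constant and $P_{\mathfrak h}\in1+Y$.

Then $P_{\mathfrak k}$ lacks $Y$, and by Lemma 1 $\mathfrak l$ is the $\mathfrak{su}(2)$ of a line. On that line $E_{\mathfrak h}=3$, so $E_{\mathfrak h}=3$ everywhere. Hence $\mathfrak h$ contains the $\mathfrak{su}(2)$ of every line and equals $\mathfrak g$, a contradiction.

**Orthogonal algebras.** By Lemma 1, $P_{\mathfrak h}$ lacks $Y$. For orthonormal $y,z$ this implies

$$K(y,z)\equiv|P_{\mathfrak h}(y\wedge z)|^2=y^TMy+z^TMz ,$$

with $M$ symmetric and $\mathfrak h$-invariant.

Suppose $\mathfrak h$ preserves a splitting $V_1\oplus V_2$ with both dimensions at least two. Then

$$K(y_1,z_1)+K(y_2,z_2)=K(y_1,y_2)+K(z_1,z_2)=0,$$

which forces $\mathfrak h=0$. So $\mathfrak h$ acts irreducibly on $V$ or on a hyperplane. On that space $M$ is a scalar and $K$ is a positive constant. It follows that $\mathfrak h$ is transitive on its unit sphere.

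The list of transitive actions and the bound (12) leave

- $\mathfrak{so}(n-1)$;
- $\mathfrak u(n/2)$ and $\mathfrak{su}(n/2)$;
- $\mathfrak g_2$ with $n=7,8$;
- $\mathfrak{spin}(7)$ with $n=8,9$.

For $\mathfrak u(n/2)$ and $\mathfrak{su}(n/2)$, $K=1/2$ on totally real planes. On complex lines $K=1$ and $K=1-2/n$, respectively. So $K$ is not constant.

For $\mathfrak g_2\subset\mathfrak{so}(8)$ and $\mathfrak{spin}(7)\subset\mathfrak{so}(9)$, the fixed vector gives $P_{\mathfrak h}$ a $\mathrm{Sym}^2_0V$ component. Its $\Lambda^4V$ component is a nonzero multiple of the coassociative form or the Cayley form, respectively. In eight dimensions the coassociative form has both self-dual and anti-self-dual parts. Thus $P_{\mathfrak k}\in1+Y$, contradicting Lemma 2.

By triality, $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$ is equivalent to $\mathfrak{so}(7)\subset\mathfrak{so}(8)$. Only the spheres $SO(n)/SO(n-1)$ and $Spin(7)/G_2$ remain.

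**Spheres.** Here $\mathfrak h$ and $\mathfrak m$ are irreducible and inequivalent. Up to a constant, every $V_B$ is therefore a multiple of

$$\sum_T|T\Sigma|^2=\Sigma^T\mathcal C\,\Sigma ,$$

where $\mathcal C$ is the Casimir of $\mathfrak k$ on the ambient space. The potential is constant exactly when $\mathcal C$ is a scalar.

The vacuum is an $\mathfrak l$-singlet and the Higgs is an $\mathfrak l$-doublet. A scalar $\mathcal C$ must therefore satisfy

$$\mathcal C=j_0(j_0+1)=\tfrac34+j_1(j_1+1)$$

for two twin spins $j_0,j_1$. This reads $(2j_0+1)^2-(2j_1+1)^2=3$, so $j_0=1/2$, $j_1=0$ and $\mathcal C=3/4$.

The ambient space thus consists of $(\mathbf 2,\mathbf 1)$'s and $(\mathbf 1,\mathbf 2)$'s, each of real dimension four. Twin parity makes their numbers equal, so the dimension is $8m$. Conversely, this content gives $\mathcal C=3/4$ and a constant potential. ∎
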